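\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\til}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of the Connell--Wang estimate]{A short proof of the Connell--Wang estimate for simplicial volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof, with the original constant, of the lower bound of Connell and Wang for the simplicial volume of a closed nonpositively curved manifold. Simplices are straightened by minimizing a weighted sum of smoothed distances to their vertices, so neither Patterson--Sullivan measures nor ergodic theory is needed. The argument also improves the constant in every dimension above three.
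\end{abstract}

\maketitle

\section{Introduction and Results}

Let $M$ be a closed, connected, oriented $n$-manifold. Its \emph{simplicial volume} $\norm{M}$ is the infimum of $\sum_j|a_j|$ over the real singular cycles $\sum_j a_j\sigma_j$ in the fundamental class. For nonorientable $M$ one takes half the value for the orientation cover.

The classical way to bound $\norm{M}$ from below is to replace each simplex by a straight one whose volume can be controlled. This gives $\norm{M}>0$ in negative curvature (\cite{Thurston,Gromov,IY}), and Gromov conjectured that nonpositive sectional curvature together with negative Ricci curvature is enough. See \cite{CW20} for dimension three and \cite{KW} for dimension four. The central result of Connell and Wang in \cite{CW20} is an integral estimate that holds in every dimension $n\geq3$. It involves the following function.

\begin{defn}
Let $M$ be nonpositively curved, and let $DdB_v$ be the Hessian of the Busemann function of $v\in T^1M$ at the footpoint of $v$. Write $\Tr_k$ for the sum of the $k$ eigenvalues of least absolute value of a semidefinite form. Set
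\[
u(x)=\inf_{v\in T^1_xM}\Tr_2 DdB_v .
\]
\end{defn}

\begin{thm}[{\cite[Theorem 1.3]{CW20}}]\label{thm:main}
Every closed nonpositively curved manifold $M$ of dimension $n\geq3$ satisfies
\[
\norm{M}\geq\frac{2(n-1)^n}{n^{n/2}\omega_n}\int_M u^n\,dV,
\qquad\text{where }\omega_n=\Vol(S^n).
\]
\end{thm}

In particular, $\norm{M}>0$ as soon as the continuous function $u$ is positive at one point.

The purpose of this note is to simplify the proof. The only earlier proof known to us is the original one, which follows Lafont and Schmidt \cite{LS}: each vertex of a simplex is replaced by its Patterson--Sullivan measure, and one takes barycenters of convex combinations of these measures. In variable nonpositive curvature it takes real work to show that such barycenters exist. For this, \cite{CW20} uses Knieper's theorems \cite{Kn97,Kn98} on Patterson--Sullivan measures, on rank one closed geodesics and on the measure of maximal entropy, along with results on Lyapunov exponents. The Jacobian is then bounded by a determinant inequality quoted from Besson, Courtois and Gallot \cite{BCG}.

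We leave the vertices $p_i$ where they are and minimize
\[
x\longmapsto\sum_i t_i\sqrt{d(x,p_i)^2+\eps^2}.
\]
This function is smooth and proper with positive definite Hessian, so the existence problem disappears. Nothing is lost in the estimate as $\eps\to0$, because a sphere is at least as convex as the horosphere that touches and encloses it. We also prove the determinant inequality in a few lines. The only geometric inputs are Hessian comparison with Euclidean space and the basic regularity of Busemann functions.

The proof of Theorem \ref{thm:main} consists of Section \ref{sec:bar} and the first proof in Section \ref{sec:proofs}. The next two theorems are by-products and are not used in it. The first sharpens the constant for $n\geq4$, to within a bounded factor of the best possible one (see Section \ref{sec:remarks}).

\begin{thm}\label{thm:better}
Let $M$ be as in Theorem \ref{thm:main} and put $\alpha=\frac{n-2}{n-1}$. Then
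\[
\norm{M}\geq\frac1{C_n}\int_Mu^n\,dV,\qquad
C_n=\frac{n^{n/2}(n+1)^{(n+1)(\alpha-1/2)}}{(n-1)^n}\cdot\frac{\Gamma(\alpha)^{n+1}}{\Gamma((n+1)\alpha)}.
\]
\end{thm}

The second is the other positivity criterion of \cite{CW20}. Here $\Ric_k(v,v)$ denotes $\Tr_k$ of the form $w\mapsto\langle R(w,v)v,w\rangle$ on the whole tangent space.

\begin{thm}[{\cite[Theorem 1.9]{CW20}}]\label{thm:ricci}
Suppose that a closed nonpositively curved $n$-manifold $M$ has a point at which $\Ric_{\lfloor n/4\rfloor+1}(v,v)<0$ for all unit vectors $v$. Then $\norm{M}>0$.
\end{thm}

Several ideas are borrowed. Estimating a Jacobian by differentiating a barycenter equation is the method of \cite{BCG}, its use for straightening is from \cite{LS}, and weighting the volume form by $u^n$ is from \cite{CW20}. Centers of mass defined by distance functions go back to Cartan and to Karcher \cite{Karcher}. Sambusetti \cite{Sambusetti} used them in the barycenter method, and smoothed distance functions appear in Song's account of that method for hyperbolic manifolds \cite[Section 2]{Song}. The pointwise estimate behind Theorem \ref{thm:ricci} follows \cite{CW19}. Our contribution is the observation that such a center of mass of the vertices alone gives the full estimate in nonpositive curvature.

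\section{Barycenters and Straightening}\label{sec:bar}

Throughout, $M$ is closed, connected and nonpositively curved, with universal cover $\til M$. Passing to a double cover doubles both sides of our estimates, so we assume that $M$ is oriented. We identify symmetric bilinear forms with self-adjoint operators, and write $v\otimes v$ for $w\mapsto\langle v,w\rangle v$. Recall that $0\leq A\leq B$ implies $\det A\leq\det B$.

\subsection{Busemann functions}
For $v\in T^1\til M$, let $\gamma_v$ be the geodesic with initial velocity $v$, and let $B_v(y)=\lim_{s\to\infty}(d(y,\gamma_v(s))-s)$. It is classical that $B_v$ is convex, $1$-Lipschitz and $C^2$, that $DdB_v(v)=0$, and that $DdB_v$ depends continuously on $v$ (\cite[Proposition 3.1]{HI}, \cite{Eschenburg}). Hence $u$ is continuous, and $\Tr_2DdB_v$ is the least eigenvalue of $DdB_v$ on $v^\perp$. Since $M$ is compact, there is a constant $\Lambda>0$ such that
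\begin{equation}\label{eq:busemann}
u(x)(I-v\otimes v)\leq DdB_v\leq\Lambda(I-v\otimes v)
\end{equation}
for every point $x$ and every unit vector $v$ at $x$.

\subsection{Smoothed distance functions}
Fix $\eps>0$. For $p\in\til M$ put $f_p=\sqrt{d(p,\cdot)^2+\eps^2}$. This is a smooth, positive, proper function on $\til M$.

\begin{lem}\label{lem:hessian}
At every $x\in\til M$ the Hessian $Ddf_p$ is positive definite. Moreover, there are a unit vector $v$ at $x$ and a number $c\in[0,1]$ such that, at $x$,
\[
\nabla f_p=-cv\qquad\text{and}\qquad DdB_v\leq(1+\eps\Lambda)\,Ddf_p .
\]
\end{lem}

\begin{proof}
Write $f=f_p$ and $r=d(p,\cdot)$. At $x=p$ we have $\nabla f=0$ and $Ddf=I/\eps$, so any $v$ will do. For $x\neq p$, let $v=-\nabla r$ be the unit vector pointing to $p$. Then
\[
\nabla f=-\frac rf\,v,\qquad Ddf=\frac{\eps^2}{f^3}\,v\otimes v+\frac rf\,Ddr .
\]
Comparison with Euclidean space gives $r\,Ddr\geq I-v\otimes v$. Thus $Ddf>0$, and $DdB_v\leq\Lambda r\,Ddr$ by \eqref{eq:busemann}.

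Since $B_v$ is $1$-Lipschitz, $B_v-B_v(p)\leq r$ everywhere. Equality holds at $x$, because $p$ lies on the ray $\gamma_v$. Hence also $DdB_v\leq Ddr$ at $x$. Combining the two bounds,
\[
f\,DdB_v\leq r\,DdB_v+\eps\,DdB_v\leq(1+\eps\Lambda)\,r\,Ddr\leq(1+\eps\Lambda)\,f\,Ddf.\qedhere
\]
\end{proof}

\subsection{Barycentric straightening}
Let $\Delta^k=\{(t_0,\dots,t_k):t_i\geq0,\ \sum t_i=1\}$. Given $V=(p_0,\dots,p_k)\in\til M^{k+1}$ and $t\in\Delta^k$, the function $\sum t_if_{p_i}$ is positive and proper with positive definite Hessian. It therefore has exactly one critical point $\st_V(t)$, its minimum, which is characterized by
\begin{equation}\label{eq:critical}
\sum_i t_i\nabla f_{p_i}(\st_V(t))=0 .
\end{equation}
By the implicit function theorem, $\st_V\colon\Delta^k\to\til M$ is smooth up to the boundary. The construction commutes with isometries and with passing to faces.

For a singular simplex $\sigma$ of $M$, take a lift $\til\sigma$ with ordered vertices $V$, and let $\st(\sigma)$ be the projection of $\st_V$ to $M$. This defines a chain map. The geodesic homotopies from $\til\sigma$ to $\st_V$ also commute with deck transformations and with passing to faces, so the prism construction makes $\st$ chain homotopic to the identity. Thus, if $\sum a_j\sigma_j$ is a fundamental cycle, so is $\sum a_j\st(\sigma_j)$, and
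\[
\int_M\phi\,dV=\sum_ja_j\int_{\st(\sigma_j)}\phi\,dV
\]
for every smooth function $\phi$ on $M$. By uniform approximation this holds for continuous $\phi$ as well. Taking the infimum over fundamental cycles, we obtain for continuous $\phi\geq0$
\begin{equation}\label{eq:duality}
\int_M\phi\,dV\leq\norm{M}\cdot\sup_V\int_{\Delta^n}\phi(\st_V(t))\,|\Jac\st_V(t)|\,dt ,
\end{equation}
provided the supremum is finite. Here $\phi$ is lifted to $\til M$, and both the Jacobian and $dt=dt_1\cdots dt_n$ refer to the coordinates $t_1,\dots,t_n$ on $\Delta^n$.

\subsection{The Jacobian}
For $t\in\Delta^n$ and unit vectors $v_0,\dots,v_n$ at a common point, set
\begin{equation}\label{eq:HK}
H=\sum_it_i\,v_i\otimes v_i,\qquad K=\sum_it_i\,DdB_{v_i}.
\end{equation}
Both are positive semidefinite, and $\Tr H=1$.

\begin{prop}\label{prop:criterion}
Let $\phi\geq0$ be a continuous function on $M$. Suppose that $\phi(x)\det(H)^{1/2}\leq\det K$ for all $x\in M$, all $v_0,\dots,v_n\in T^1_xM$ and all $t\in\Delta^n$. Then
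\[
\norm{M}\geq\frac2{\omega_n}\int_M\phi\,dV .
\]
\end{prop}

\begin{proof}
Fix $V=(p_0,\dots,p_n)$ and an interior point $t$ of $\Delta^n$. At $x=\st_V(t)$, put $w_i=\nabla f_{p_i}$ and $K_\eps=\sum t_iDdf_{p_i}>0$. Form $H$ and $K$ from the vectors $v_i$ that Lemma \ref{lem:hessian} assigns to the $p_i$. That lemma gives
\begin{equation}\label{eq:compare}
\sum_it_i\,w_i\otimes w_i\leq H,\qquad K\leq(1+\eps\Lambda)K_\eps .
\end{equation}
Choose an orthonormal basis at $x$ and consider the square matrix
\[
W=\begin{pmatrix}1&\cdots&1\\ w_0&\cdots&w_n\end{pmatrix}.
\]
Differentiating \eqref{eq:critical} in $t_j$, with $t_0=1-t_1-\dots-t_n$, gives $K_\eps(\partial_j\st_V)=w_0-w_j$. Equation \eqref{eq:critical} itself says $\sum t_iw_i=0$, so that
\[
W\diag(t_0,\dots,t_n)\,W^{\mathsf T}=\begin{pmatrix}1&0\\0&\sum t_i\,w_i\otimes w_i\end{pmatrix}.
\]
Taking determinants in these two identities yields
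\begin{equation}\label{eq:dets}
\det K_\eps\cdot|\Jac\st_V(t)|=|\det W|,\qquad t_0\cdots t_n\,(\det W)^2\leq\det H .
\end{equation}
By \eqref{eq:dets}, the hypothesis and \eqref{eq:compare},
\[
\phi(x)\,|\Jac\st_V(t)|\leq\frac{\phi(x)\det(H)^{1/2}}{\det K_\eps\,\sqrt{t_0\cdots t_n}}\leq\frac{(1+\eps\Lambda)^n}{\sqrt{t_0\cdots t_n}} .
\]
Dirichlet's integral
\begin{equation}\label{eq:dirichlet}
\int_{\Delta^n}(t_0\cdots t_n)^{a-1}\,dt=\frac{\Gamma(a)^{n+1}}{\Gamma((n+1)a)}\qquad(a>0)
\end{equation}
equals $\omega_n/2$ for $a=1/2$. Hence \eqref{eq:duality} gives $\int_M\phi\,dV\leq(1+\eps\Lambda)^n\frac{\omega_n}2\norm{M}$. Let $\eps\to0$.
\end{proof}

\section{Proofs of Theorems}\label{sec:proofs}

One piece of linear algebra remains. The comparison of the outer terms in the next lemma is the inequality of \cite{BCG}. The first inequality is a case of Popoviciu's inequality \cite{Popoviciu} for the convex function $-\log$. We give a direct proof.

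\begin{lem}\label{lem:det}
Let $n\geq3$, and let $H$ be a positive semidefinite symmetric $n\times n$ matrix of trace one. Then
\[
\det\Big(\frac n{n-1}(I-H)\Big)\geq\det(nH)^{1/(n-1)}\geq\det(nH)^{1/2}.
\]
\end{lem}

\begin{proof}
Write the eigenvalues of $nH$ as $1+z_j$, so that $\sum z_j=0$. Those of $\frac n{n-1}(I-H)$ are then $1-\frac{z_j}{n-1}\geq0$. We may assume that some $z_j\neq0$. Then each of the complementary sets $\{j:z_j>0\}$ and $\{j:z_j\leq0\}$ has at most $n-1$ elements. If $S$ is either of them,
\[
\prod_{j\in S}\Big(1-\frac{z_j}{n-1}\Big)\ \geq\ 1-\sum_{j\in S}\frac{z_j}{n-1}\ =\ 1+\sum_{j\notin S}\frac{z_j}{n-1}\ \geq\ \prod_{j\notin S}(1+z_j)^{1/(n-1)} .
\]
On the left we used Bernoulli's inequality $\prod(1+y_j)\geq1+\sum y_j$, valid for numbers $y_j\geq-1$ of one sign. On the right we used the arithmetic--geometric mean inequality for the numbers $1+z_j$, $j\notin S$, padded with ones to a list of length $n-1$. Multiplying over the two choices of $S$ proves the first inequality. The second holds because $n-1\geq2$ and $\det(nH)\leq(\Tr H)^n=1$.
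\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H$ and $K$ be as in \eqref{eq:HK}, at a point $x$. Averaging \eqref{eq:busemann} gives $K\geq u(x)(I-H)\geq0$. By Lemma \ref{lem:det},
\[
\det K\geq u(x)^n\det(I-H)\geq\frac{(n-1)^n}{n^{n/2}}\,u(x)^n\det(H)^{1/2}.
\]
Proposition \ref{prop:criterion} with $\phi=(n-1)^nn^{-n/2}u^n$ is now the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:better}]
Keep the notation of the proof of Proposition \ref{prop:criterion}, and put $T=t_0\cdots t_n$ and $Q=n^n(\det W)^2$. If the last $n$ rows of $W$ are multiplied by $\sqrt n$, each column has length at most $\sqrt{n+1}$. So $Q\leq(n+1)^{n+1}$ by Hadamard's inequality. Also $\det(nH)\geq QT$ by \eqref{eq:dets}, and the first inequality of Lemma \ref{lem:det} gives
\[
(1+\eps\Lambda)^n\det K_\eps\geq u(x)^n\det(I-H)\geq u(x)^n\Big(\frac{n-1}n\Big)^n(QT)^{1-\alpha}.
\]
Wherever the Jacobian is nonzero we have $Q>0$, and \eqref{eq:dets} yields
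\[
u(x)^n|\Jac\st_V(t)|\leq(1+\eps\Lambda)^n\frac{n^{n/2}}{(n-1)^n}\,Q^{\alpha-1/2}\,T^{\alpha-1}.
\]
As $\alpha\geq1/2$, we may replace $Q$ by $(n+1)^{n+1}$. By \eqref{eq:dirichlet} the resulting bound integrates to $(1+\eps\Lambda)^nC_n$. Apply \eqref{eq:duality} and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ricci}]
Put $k=\lfloor n/4\rfloor$ and $\rho(v,w)=-\langle R(w,v)v,w\rangle=\rho(w,v)\geq0$. We first bound $DdB_v$ below in terms of $\rho$. For unit vectors $v,w$ at a common point, let $J$ be the Jacobi field along $\gamma_v$ that is bounded on $[0,\infty)$ and has $J(0)=w$. Then $J'(0)=-DdB_v(w)$ by \cite[Proposition 3.1]{HI}. With $F=\rho(\gamma_v',J)\geq0$, the Jacobi equation gives $\langle J,J'\rangle'\geq F$. Also $\langle J,J'\rangle\leq0$, since $|J|^2$ is convex and bounded on $[0,\infty)$.

By compactness there is $L>0$, independent of $v$ and $w$, with $F\leq L$ and $|F''|\leq L$ on $[0,1]$. Put $\delta=\sqrt{F(0)/L}\leq1$. The error bound for the trapezoid rule gives
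\begin{equation}\label{eq:threehalves}
DdB_v(w,w)\geq\int_0^\delta F\,ds\geq\frac\delta2F(0)-\frac{L\delta^3}{12}=\frac5{12\sqrt L}\,\rho(v,w)^{3/2}.
\end{equation}

For each unit vector $v$, let $E_v$ be spanned by orthonormal eigenvectors for the $n-k$ largest eigenvalues of the quadratic form $\rho(v,\cdot)$, and let $P_v$ be the orthogonal projection onto $E_v$. By hypothesis and continuity, these eigenvalues have a uniform positive lower bound over some nonempty open set $U\subset M$. By \eqref{eq:threehalves} and the symmetry of $\rho$, there is then $c>0$ such that
\[
DdB_v(w,w)\geq c\max\big(|P_vw|,|P_wv|\big)^3\qquad\text{for }x\in U,\ v,w\in T^1_xM .
\]

Take $H$ and $K$ as in \eqref{eq:HK} at a point of $U$. Let $\kappa$ be the least eigenvalue of $K$, with unit eigenvector $w$. Some $t_i$ is at least $1/(n+1)$, so $K\geq c/(n+1)$ on $E_{v_i}$. The min--max principle gives
\[
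\det K\geq\Big(\frac c{n+1}\Big)^{n-k}\kappa^k .
\]
Next let $\tau=\Tr(H|_{E_w})=\sum t_i|P_wv_i|^2\leq1$. By Jensen's inequality, $\kappa\geq c\sum t_i|P_wv_i|^3\geq c\,\tau^{3/2}$. Since $H\leq I$ and $H\leq\tau$ on $E_w$, min--max and $n\geq4k$ give
\[
\det H\leq\tau^{n-k}\leq\tau^{3k}\leq(\kappa/c)^{2k}.
\]
Hence $\det K\geq c^n(n+1)^{k-n}\det(H)^{1/2}$ over $U$. Proposition \ref{prop:criterion} now applies to a small positive multiple of a bump function supported in $U$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

It is easy to say why the Patterson--Sullivan measures can be avoided. In \cite{BCG} a measure is differentiated with respect to its base point, and its density then brings in the entropy. In a straightening the vertices stay fixed and only the weights vary. All that is required of a vertex is an equivariantly chosen proper function with short gradient and large Hessian, and $f_p$ is one.

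Finally, we compare the constants. Write $C_n^0=n^{n/2}\omega_n/(2(n-1)^n)$ for the reciprocal of the constant in Theorem \ref{thm:main}. Since $(n+1)^{n+1}t_0\cdots t_n\leq1$ on $\Delta^n$, formula \eqref{eq:dirichlet} shows that $C_3=C_3^0$ and that $C_n<C_n^0$ for $n\geq4$. A closed hyperbolic manifold has $u\equiv1$ and $\Vol(M)=\sigma_n\norm{M}$, where $\sigma_n$ is the volume of the regular ideal simplex (\cite{Thurston,Gromov,HM}). So $C_n$ cannot be replaced by anything smaller than $\sigma_n$. From $\sigma_n\sim e\sqrt n/n!$ (see \cite{HM}) and Stirling's formula we find
\[
\frac{C_n^0}{\sigma_n}\sim\sqrt\pi\,\Big(\frac{2\pi}e\Big)^{n/2},\qquad\frac{C_n}{\sigma_n}\longrightarrow e^{\gamma+1/2}<3,
\]
where $\gamma$ is Euler's constant. We do not know whether $\int_Mu^n\,dV\leq\sigma_n\norm{M}$ holds for every closed nonpositively curved $M$.

\end{document}
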